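\documentclass[12pt,leqno,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Condition}[Theorem]{Condition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bb}{\boldsymbol}
\newcommand{\dbar}{\overline\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\dV}{\mathrm{dV}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathscr C}
\newcommand{\Lap}{\mathsf D}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Vol}{Vol}
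\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Free energy and sharp deviations for random zeros]
{Free energy and sharp deviations for zeros of Gaussian holomorphic sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider Gaussian holomorphic sections of the $p$-th power of a positive line
bundle, twisted by a Toeplitz operator, on a complete manifold of any
dimension $n$. We show that their centered zero currents obey a large
deviation principle with speed $p^n$. The rate function is local and depends
on the geometry only through the curvature volume form. We obtain the exact
logarithmic tail of every smooth linear statistic on the entire range between
the central limit scale and the macroscopic scale. The central limit theorem,
the variance asymptotics and the moderate deviations are proved without any
regularity: the curvature may be an arbitrary K\"ahler current, and the
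symbol may be merely measurable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines how unlikely it is for the zeros of a Gaussian
holomorphic section to stray from their mean. Let $L$ be a positive line
bundle on a complex manifold of dimension $n$. The zero divisor of a Gaussian
section of $L^p$, divided by $p$, tends to the curvature form \cite{SZ99}.
Let $Y_p$ be the centered integral of a fixed test form over this divisor.
Two scales are classical. The variable $p^{n/2}Y_p$ is asymptotically normal
\cite{ST04,SZ10}, and the probability of $|Y_p|>\delta p$ is at most
$e^{-Cp^{n+1}}$ \cite{SZZ08}. Drewitz, Liu and Marinescu \cite{DLM} proved
both facts on complete manifolds for the square-integrable random sections
attached to a Toeplitz operator. Their paper is our starting point.

Much less is known between the two scales. For the Gaussian entire function
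on $\C$, Tsirelson \cite{Ts08} showed that the Gaussian tail persists for
deviations of size $o(\log^{-2}p)$. Nazarov and Sodin
\cite[\S1.4.4]{NS10} pointed out the lack of results for deviations of size
one or more. We find the asymptotics of $\log\P(Y_p\ge y)$ for
$p^{-n/2}\ll y\ll p$, in every dimension. The answer is expressed through
one convex function, which depends only on $n$.

\subsection{Geometric setting and Gaussian holomorphic sections}
Let $(X,\Theta)$ be a connected Hermitian manifold of dimension $n$. Put
$\dV=\Theta^n/n!$ and $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\dbar$, and let
$R^{\det}$ be the curvature of $K_X^*$. Let $(L,h_L)$ and $(E,h_E)$ be
Hermitian holomorphic line bundles. The metric $h_E$ is smooth. The metric
$h_L$ may be singular: in a local frame it is $e^{-\phi}$ with $\phi$
plurisubharmonic, and $c_1(L,h_L)=dd^c\phi$. The following is assumed
throughout.

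\begin{Condition}\label{cond}
The metric $\Theta$ is complete, and for some $\varepsilon_0,C_0>0$,
\[
c_1(L,h_L)\ge\varepsilon_0\Theta,\qquad
\sqrt{-1}(R^{\det}+R^E)\ge-C_0\Theta .
\]
Moreover, either $d\Theta=0$, or $h_L$ is smooth and $|\partial\Theta|\le C_0$.
\end{Condition}

The second alternative is the setting of \cite{DLM}. The first covers, for
instance, any metric on a big line bundle over a compact K\"ahler manifold
whose curvature is a K\"ahler current. Let $\omega_{\rm ac}$ be the absolutely
continuous part of $c_1(L,h_L)$, and set
\[
\dV^L=\frac{\omega_{\rm ac}^n}{n!}=\rho\,\dV,\qquad
\varepsilon_0^n\le\rho<\infty\ \text{ almost everywhere.}
\]

Give $L^p\otimes E$ the metric $h_p=h_L^p\otimes h_E$. Let $H_p$ be its space
of square-integrable holomorphic sections, and $P_p$ the orthogonal projection
onto $H_p$. For $f\in\cL^\infty(X,\R)$ put $T_{f,p}=P_pfP_p$ and
\begin{equation}
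\bb S_{f,p}=\sum_j\eta_j\,T_{f,p}S_j .
\end{equation}
Here $\{S_j\}$ is an orthonormal basis of $H_p$, and $\eta,\eta_j$ always
denote independent standard complex Gaussian variables. Almost surely the
series converges locally uniformly, and
$\E|\bb S_{f,p}(x)|^2_{h_p}=T_{f,p}^2(x,x)$. The choice $f=1$ gives the
standard Gaussian section. A compactly supported $f$ gives the model of
\cite{DLM}.

\begin{Definition}
Let $U\subset X$ be open and nonempty. The data are \emph{admissible on $U$}
if the essential infimum of $f$ on each compact subset of $U$ is positive.
They are \emph{continuous on $U$} if, in addition, $f$ and the coefficients of
$c_1(L,h_L)$ are continuous on $U$.
\end{Definition}

A \emph{test form} is a real $(n-1,n-1)$-form $\varphi$ of class $\cC^2$, with
compact support in $U$ and with $dd^c\varphi\not\equiv0$. Define the function
$\Lap\varphi$ by $dd^c\varphi=\Lap\varphi\,\dV^L$, and put
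\[
Y_p(\varphi)=\big\langle[\Div\bb S_{f,p}]-\E[\Div\bb S_{f,p}],\varphi\big\rangle,
\qquad
W_p(x)=\log\frac{|\bb S_{f,p}(x)|^2_{h_p}}{T^2_{f,p}(x,x)}+\gamma,
\]
where $\gamma=-\E\log|\eta|^2$ is Euler's constant. For admissible data,
$T_{f,p}\ne0$ when $p$ is large (Proposition~\ref{prop:lower}). Then $W_p$ is
centered and locally integrable, and the Poincar\'e--Lelong formula gives
\begin{equation}\label{eq:PL}
Y_p(\varphi)=\int_U W_p\,\Lap\varphi\,\dV^L .
\end{equation}
We address the following questions.
\begin{itemize}
\item[(i)] What is the exact exponential rate of a deviation of $Y_p(\varphi)$?
\item[(ii)] Does the centered zero current satisfy a large deviation principle,
and is its rate function universal?
\item[(iii)] Do Gaussian fluctuations require any regularity of $h_L$ or $f$?
\end{itemize}

\subsection{The free energy of the Gaussian entire function}
Consider on $\C^n$ the random functions
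\[
F(z)=\sum_\alpha\eta_\alpha\sqrt{\frac{\pi^{|\alpha|}}{\alpha!}}\,z^\alpha,
\qquad \xi^0_z=F(z)e^{-\pi|z|^2/2},
\]
and let $Q_R=[0,R]^{2n}\subset\C^n$.

\begin{Theorem}\label{thm:P}
For every $t>-1$ the limit
\[
\cP_n(t)=\lim_{R\to\infty}\frac1{R^{2n}}\log\E\exp\Big(t\int_{Q_R}
\big(\log|\xi^0_z|^2+\gamma\big)\,dz\Big)
\]
exists. It has the following properties.
\begin{itemize}
\item[(a)] $0\le\cP_n(t)\le\log\Gamma(1+t)+\gamma t$.
\item[(b)] $\cP_n(t)=\frac12\zeta(n+2)t^2+o(t^2)$ as $t\to0$, where $\zeta$ is
Riemann's zeta function.
\item[(c)] The function $\cP_n(t)-(1+t)\log(1+t)$ is convex.
\end{itemize}
\end{Theorem}

By (b) and (c), the one-sided derivatives of $\cP_n$ are at most $\log(1+t)$
for $t<0$ and at least $\log(1+t)$ for $t>0$. So every real number is a
subgradient of $\cP_n$, and
\[
\cI_n(w)=\sup_{t>-1}\big(tw-\cP_n(t)\big)
\]
is a finite nonnegative convex function with $\cI_n(0)=0$. Its slopes are at
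least $-1$. It is superlinear at $+\infty$, while $\cI_n(w)\sim|w|$ at
$-\infty$.

\subsection{Sharp tails and the large deviation principle}
For a test form $\varphi$, the function $\Lap\varphi$ has integral zero, so it
takes both signs. For continuous data and $y\ge0$, set
\[
\lambda_*=\frac1{\max(-\Lap\varphi)},\qquad
I_\varphi(y)=\sup_{0\le\lambda<\lambda_*}
\Big(\lambda y-\int_U\cP_n(\lambda\Lap\varphi)\,\dV^L\Big).
\]

\begin{Theorem}\label{thm:tail}
Assume Condition~\ref{cond}, let the data be continuous on $U$, and let
$\varphi$ be a test form. If $p^{n/2}y_p\to\infty$ and $y_p/p\to0$, then
\begin{equation}\label{eq:tail}
\log\P\big(Y_p(\varphi)\ge y_p\big)=-(1+o(1))\,p^nI_\varphi(y_p).
\end{equation}
\end{Theorem}

The function $I_\varphi$ is quadratic to leading order at $0$, and
$I_\varphi(y)\sim\lambda_*y$ at infinity. Both restrictions on $y_p$ are
needed. At the lower end the central limit theorem takes over. At the upper
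end, $|Y_p(\varphi)|\le Cp$ holds surely on a compact K\"ahler manifold.

The case of bounded $y_p$ comes from a statement about the whole current. Let
$\mathcal M(U)$ be the space of real Radon measures on $U$, with the weak
topology defined by $\cC^0_{\rm c}(U)$. If $m=w\,\dV^L-\sigma$, where
$\sigma\ge0$ is singular with respect to $\dV$, set
\begin{equation}\label{eq:J}
J(m)=\int_U\cI_n(w)\,\dV^L+\sigma(U).
\end{equation}
For all other $m$ set $J(m)=+\infty$. Define the current $dd^cm$ by
$\langle dd^cm,\varphi\rangle=\int\Lap\varphi\,dm$.

\begin{Theorem}\label{thm:LDP}
Assume Condition~\ref{cond}, and let the data be continuous on $U$. The
measures $W_p\,\dV^L$ satisfy the large deviation principle in $\mathcal M(U)$
with speed $p^n$ and good rate function $J$. Consequently the currents
$[\Div\bb S_{f,p}]-\E[\Div\bb S_{f,p}]$ on $U$ satisfy the large deviation
principle in the weak topology, with speed $p^n$ and good rate function
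\[
T\longmapsto\inf\{J(m):dd^cm=T\}.
\]
\end{Theorem}

The rate function does not involve $f$, $\Theta$ or $E$. The term $\sigma(U)$
describes a condensation: the section can be made very small on a set of
vanishing volume, at a cost linear in the effect. This produces a phase
transition, see Remark~\ref{rem:cond}.

On the Riemann sphere, Zeitouni and Zelditch \cite{ZZ10} proved a large
deviation principle at the leading speed $p^2$. Theorem~\ref{thm:LDP} concerns
the next order, as does the work of Lebl\'e and Serfaty \cite{LS17} for Coulomb
gases. For deviations of the number of zeros in a disc, see \cite{NSV08}.

\subsection{Central limit theorem for singular metrics and non-smooth symbols}
The central limit theorems of \cite{SZ10}, \cite{Ba17} and
\cite[Theorem~1.17]{DLM} rest on near-diagonal asymptotics and off-diagonal
decay of a kernel. The same is true of Guo's recent theorem for common zeros
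\cite{Gu26}. Such estimates require regular curvature. For singular metrics,
equidistribution and its speed are studied in \cite{CM15,DMM16}. Fluctuations
of the mass for continuous metrics are studied in \cite{BB26}. We know of no
earlier limit law for the zeros when the curvature is a general current.

\begin{Theorem}\label{thm:CLT}
Assume Condition~\ref{cond}, and let the data be admissible on $U$. For a test
form $\varphi$ put
\[
\sigma_\varphi^2=\zeta(n+2)\int_U(\Lap\varphi)^2\,\dV^L\in(0,\infty).
\]
Then $p^{n/2}Y_p(\varphi)$ converges to $\mathcal N_\R(0,\sigma_\varphi^2)$ in
law and with all moments. If $p^{n/2}y_p\to\infty$ and $y_p\to0$, then
\[
\log\P\big(Y_p(\varphi)\ge y_p\big)=-(1+o(1))\frac{p^ny_p^2}{2\sigma_\varphi^2}.
\]
\end{Theorem}

Thus the singular part of the curvature does not enter the limit law, although
it may carry most of the zeros and have dense support. All the theorems above
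rest on the following one.

\begin{Theorem}\label{thm:main}
Assume Condition~\ref{cond}, let the data be admissible on $U$, and let
$K\subset U$ be compact. There is $b_K>0$ such that, for every
$\psi\in\cL^\infty(K,\R)$ with $\psi\ge-b_K$,
\begin{equation}\label{eq:main}
\frac1{p^n}\log\E\exp\Big(\lambda p^n\int_K\psi W_p\,\dV\Big)
=\int_K\cP_n\Big(\frac{\lambda\psi}\rho\Big)\dV^L+\lambda^2\,o(1)
\end{equation}
as $p\to\infty$, uniformly for $0<\lambda\le1$. If the data are continuous on
$U$, then \eqref{eq:main} holds for every bounded $\psi$ with
$\operatorname{ess\,inf}(\psi/\rho)>-1$.
\end{Theorem}

The proof uses no kernel expansion. The $\cL^2$-estimate for $\dbar$ shows that
the covariance nearly commutes with slowly varying functions. Gaussian
interpolation then makes the free energy additive over small cubes. It is
therefore enough to identify the scaling limit at \emph{almost every} point.
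The singularity of the logarithm is handled by applying the Brascamp--Lieb
inequality to a small independent portion of the field.

We do not treat zeros outside the support of $f$, common zeros of several
sections, or deviations of size comparable to $p$. We have no closed formula
for $\cP_n$, and we do not know whether continuity can be removed from
Theorems~\ref{thm:tail} and \ref{thm:LDP}.

\subsection{Organization of the paper}
Section~\ref{s:kernel} contains the estimates on Toeplitz kernels.
Section~\ref{s:gauss} gives two inequalities for Gaussian fields.
Theorems~\ref{thm:main}, \ref{thm:P} and \ref{thm:CLT} are proved in
Section~\ref{s:free}, and Theorems~\ref{thm:LDP} and \ref{thm:tail} in
Section~\ref{s:LD}.

\section{Toeplitz kernels for singular metrics and non-smooth symbols}
\label{s:kernel}

In this section the data are admissible on $U$, the set $K\subset U$ is
compact, and $p$ is large. Constants $c,C>0$ do not depend on $p$. Measurable
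unit frames identify sections with functions, so $P_p$ is a projection in
$\cL^2(X,\dV)$. Pointwise statements refer to the points where the local
weights of $h_L$ are finite. These form a set of full measure.

\subsection{Uniform estimates}
The only global input is the inequality
\begin{equation}\label{eq:gap}
\|(1-P_p)s\|^2\le\frac Cp\|\dbar s\|^2,
\end{equation}
valid when $s$ has compact support and $s$, $\dbar s$ are square-integrable.
In the K\"ahler case it follows from Demailly's $\cL^2$-existence theorem
\cite[Th\'eor\`eme~5.1]{De82}, applied to $(n,1)$-forms with values in
$L^p\otimes E\otimes K_X^*$. The curvature current of this bundle is at least
$cp\,\Theta$. In the smooth Hermitian case, \eqref{eq:gap} is the spectral gap
of the Kodaira Laplacian \cite[(6.1.8)]{MM07}.

For $\chi\in\cC^\infty_{\rm c}(X,\R)$ we have
$[\chi,P_p]=(1-P_p)\chi P_p-\big((1-P_p)\chi P_p\big)^*$. Hence
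\begin{equation}\label{eq:comm}
\|[\chi,P_p]\|\le Cp^{-1/2}\|d\chi\|_\infty .
\end{equation}

\begin{Proposition}\label{prop:lower}
We have $T^2_{f,p}(x,x)\ge cp^n$ on $K$.
\end{Proposition}

\begin{proof}
Cover $K$ by finitely many charts. For $x\in K$ and small $r$, let $\beta_r$ be
the maximum of $|s(x)|^2$ over the holomorphic sections $s$ on the coordinate
ball $B(x,r)$ whose norm on that ball is one. Uniformly in $p$, $x$ and $r$,
\begin{equation}\label{eq:local}
\beta_r\ge cr^{-2n},\qquad \beta_{r/2}\le C\beta_r .
\end{equation}
To see this, rescale to the unit ball. The norm is comparable to the one
defined by a plurisubharmonic weight $\Phi$ and Lebesgue measure. The
Ohsawa--Takegoshi theorem \cite{OT87} gives a holomorphic $G$ with $G(0)=1$ and
$\int|G|^2e^{-\Phi}\le C_ne^{-\Phi(0)}$. This is the first inequality. For the
second, take $G$ holomorphic on $B(0,\frac12)$ and a fixed cut-off $\chi$
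supported there, equal to $1$ near $0$. Solve $\dbar v=G\,\dbar\chi$ on the unit
ball by H\"ormander's theorem, with weight $\Phi+n\log|z|^2+|z|^2$. Then
$v(0)=0$, and $\chi G-v$ has the value $G(0)$ at $0$ and norm at most
$C_n\|G\|$.

Now let $r=R/\sqrt p$. Choose $0\le\chi\le1$ supported in $B(x,r)$, equal to $1$
on $B(x,r/2)$, with $|d\chi|\le C/r$. Let $s$ be holomorphic on $B(x,r)$, of norm
at most one there. Then $v=(1-P_p)(\chi s)$ is holomorphic on $B(x,r/2)$. By
\eqref{eq:gap} and \eqref{eq:local},
\begin{equation}\label{eq:v}
|v(x)|\le CR^{-1}\beta_r^{1/2}.
\end{equation}
Take first an extremal $s$. Since $\|P_p(\chi s)\|\le1$, we get for large $R$
\[
P_p(x,x)\ge\beta_r/4\ge cR^{-2n}p^n .
\]
Take next the unit vector $s=k_x=P_p(\cdot,x)/P_p(x,x)^{1/2}$. Then
$v(x)=P_p(x,x)^{1/2}\int(1-\chi)|k_x|^2\dV$, so \eqref{eq:v} gives
$\int(1-\chi)|k_x|^2\dV\le C/R$. The symbol $f$ is bounded on $X$, and bounded
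below by a positive constant near $K$. So for a large fixed $R$ we have
$\|T_{f,p}k_x\|\ge\langle fk_x,k_x\rangle\ge c$. It remains to note that
$T_{f,p}^2(x,x)=P_p(x,x)\|T_{f,p}k_x\|^2$.
\end{proof}

Consider the normalized field and its covariance,
\[
\xi_x=\frac{\bb S_{f,p}(x)}{T^2_{f,p}(x,x)^{1/2}},\qquad
\Sigma_p(x,y)=\E\,\xi_x\overline{\xi_y}.
\]
The operator on $\cL^2(K,\dV)$ with kernel $p^n\Sigma_p$ is
\[
A_p=D_p\,P_pfP_pfP_p\,D_p,\qquad
D_p(x)=\bb1_K(x)\big(p^n/T^2_{f,p}(x,x)\big)^{1/2}.
\]
Proposition~\ref{prop:lower} and \eqref{eq:comm} yield
\begin{equation}\label{eq:A}
\|A_p\|\le C,\qquad \|[\chi,A_p]\|\le Cp^{-1/2}\|d\chi\|_\infty .
\end{equation}

\subsection{The scaling limit at almost every point}
In a chart write $\dV=\vartheta\,dz$, where $dz$ is Lebesgue measure. For almost
every $x$, choose $M_x\in\mathrm{GL}_n(\C)$, measurably in $x$, such that
$q(v)=\pi|M_xv|^2$ satisfies $dd^cq=\omega_{\rm ac}(x)$. Then
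\begin{equation}\label{eq:det}
|\det M_x|^2=\rho(x)\vartheta(x).
\end{equation}

\begin{Proposition}\label{prop:scaling}
For almost every $x\in K$, the field $v\mapsto|\xi_{x+v/\sqrt p}|$ converges in
law to $v\mapsto|\xi^0_{M_xv}|$, locally uniformly on $\C^n$.
\end{Proposition}

\begin{proof}
We adapt the rescaling argument that is familiar for smooth weights, see
\cite{Be04}. Let $x$ be a Lebesgue point of $f$ such that the total variation of
$c_1(L,h_L)-\omega_{\rm ac}(x)$ on $B(x,r)$ is $o(r^{2n})$. Almost every point has
both properties.

\emph{Step 1: the weights.} Put $u_p(v)=p\phi(x+v/\sqrt p)-q(v)$. Then
$dd^cu_p\to0$ in total variation on every ball. Let $\tilde u_p$ be the
convolution of $u_p$ with a fixed radial mollifier. We have
$u_p-\tilde u_p=G*\Delta u_p$ for a compactly supported integrable function $G$.
So $u_p-\tilde u_p\to0$ in $\cL^1_{\rm loc}$. Also $dd^c\tilde u_p\to0$ in
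$\cC^\infty_{\rm loc}$. By the $\partial\dbar$-lemma and the open mapping theorem,
on each ball $\tilde u_p$ is a pluriharmonic function plus a term tending to $0$
locally uniformly.

A diagonal argument now gives holomorphic frames, on balls exhausting $\C^n$, in
which the rescaled weights $\phi_p$ of $h_L^p$ tend to $q$ in $\cL^1_{\rm loc}$.
The $\phi_p$ are plurisubharmonic, hence locally uniformly bounded above. Since
their limit is locally bounded, the semicontinuity theorem of Demailly and
Koll\'ar \cite[Theorem~0.2]{DK01} gives $e^{-\phi_p}\to e^{-q}$ in
$\cL^1_{\rm loc}$. Multiply the frames by suitable constants. A holomorphic
section $s$ is then represented by a holomorphic function $\hat s$ such that, for
bounded $B\subset\C^n$,
\[
\int_{x+B/\sqrt p}|s|^2\dV=\int_B|\hat s|^2w_p\,dv .
\]
Here $w_p\to e^{-q}$ in $\cL^1_{\rm loc}$, and $w_p\ge c_B>0$ on $B$. In
particular, bounded sequences of sections give normal families.

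\emph{Step 2: the reproducing kernels.} Let $\kappa_{p,v}\in H_p$ represent the
functional $s\mapsto\hat s(v)$. Let $\kappa_v$ be the reproducing kernel of the
Fock space with weight $e^{-q}$. Suppose $v_p\to v$. The norms
$\|\kappa_{p,v_p}\|$ are bounded. Along a subsequence, $\hat\kappa_{p,v_p}$
converges locally uniformly to a function $\kappa$ of the Fock space.

Let $G$ be a polynomial. Let $\chi_R$ be a cut-off equal to $1$ on $B(0,R)$, with
gradient at most $1$, and regard $\chi_RG$ as a section on $X$. By
\eqref{eq:gap},
\[
\limsup_{p\to\infty}\|(1-P_p)(\chi_RG)\|^2
\le C\int_{|v|\ge R}|G|^2e^{-q}\,dv=:\epsilon_R^2 .
\]
For large $R$, the section $(1-P_p)(\chi_RG)$ is holomorphic on the unit ball
around $v$. Hence
$\langle\chi_RG,\kappa_{p,v_p}\rangle=G(v_p)+O(\epsilon_R)+o(1)$. Letting
$p\to\infty$ and then $R\to\infty$ gives $\langle G,\kappa\rangle=G(v)$.
Polynomials are dense, so $\kappa=\kappa_v$, and the whole sequence converges.

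\emph{Step 3: the symbol.} We have
$\|\kappa_{p,v_p}\|^2=\hat\kappa_{p,v_p}(v_p)\to\|\kappa_v\|^2$. Thus the mass of
$\kappa_{p,v_p}$ outside $B(x,R/\sqrt p)$ tends to $0$ as $p\to\infty$ and then
$R\to\infty$. On bounded sets, $f(x+\cdot/\sqrt p)\to f(x)$ boundedly in measure,
and the $w_p$ are uniformly integrable. It follows that
$\|(f-f(x))\kappa_{p,v_p}\|\to0$. So the covariance of the Gaussian holomorphic
function $\hat{\bb S}_{f,p}$ satisfies, locally uniformly,
\begin{equation}\label{eq:cov}
\langle T_{f,p}\kappa_{p,v'},T_{f,p}\kappa_{p,v}\rangle\longrightarrow
f(x)^2\kappa_{v'}(v)=f(x)^2|\det M_x|^2e^{\pi\langle M_xv,M_xv'\rangle}.
\end{equation}
Hence $\hat{\bb S}_{f,p}$ converges in law to a nonzero constant times
$F(M_x\,\cdot)$. Normalizing gives the assertion.
\end{proof}

\begin{Proposition}\label{prop:cont}
Suppose that the data are continuous on $U$.
\begin{itemize}
\item[(a)] $T^2_{f,p}(x,x)=(1+o(1))\,p^nf(x)^2\rho(x)$ uniformly on $K$.
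\item[(b)] $\limsup_p\|\rho^{1/2}A_p\rho^{1/2}\|\le1$.
\item[(c)] Let $\chi\in\cC^\infty_{\rm c}(U,\R)$ and $\tau_p=o(p)$. Uniformly for
$x\in K$, $0\le\tau\le\tau_p$ and $s\in H_p$,
\[
e^{\tau\chi(x)}|s(x)|^2\le(1+o(1))\,p^n\rho(x)\int_Xe^{\tau\chi}|s|^2\dV .
\]
\end{itemize}
\end{Proposition}

\begin{proof}
Repeat the preceding proof with moving centers $x_p\to x\in K$. Now
$dd^cu_p\to0$ locally uniformly, so $w_p\to e^{-q}$ locally uniformly. Then (a)
follows from \eqref{eq:det} and from \eqref{eq:cov} at $v=v'=0$.

Replacing $h_p$ by $e^{\tau\chi}h_p$ changes the rescaled curvature by
$O(\tau_p/p)$, so Step~1 still applies. Any limit $G$ of sections of norm one has
Fock norm at most one. Hence $|G(0)|^2\le\kappa_0(0)=\rho(x)\vartheta(x)$, which
gives (c).

For (b), choose $g\in\cC^0_{\rm c}(U)$ with $g=1/f$ on $K$ and $0\le gf\le1$.
Uniform approximation and \eqref{eq:comm} give $\|[g,P_p]\|\to0$. By (a),
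\[
\|\rho^{1/2}D_pT_{f,p}\|\le(1+o(1))\|gP_pfP_p\|
\le\|P_pgfP_p\|+o(1)\le1+o(1).
\]
The norm in (b) is the square of the left-hand side.
\end{proof}

\section{Two inequalities for Gaussian fields}\label{s:gauss}

Let $\mu$ be a finite measure. A \emph{normalized field} is a family
$\xi_x=\sum_j\eta_je_j(x)$ with measurable coefficients satisfying
$\sum_j|e_j(x)|^2=1$. It is \emph{$\mu$-contractive} if
\[
\E\Big|\int a(x)\xi_x\,d\mu\Big|^2\le\int|a|^2d\mu
\qquad\text{for all }a\in\cL^2(\mu).
\]
If $b$ is a bounded positive function on $K$ and $\|b^{1/2}A_pb^{1/2}\|\le1$,
then the field of Section~\ref{s:kernel} is contractive for $\mu=b\,p^n\dV$.

\subsection{The Brascamp--Lieb inequality}
The next lemma is the Gaussian form of the geometric Brascamp--Lieb inequality.
For finite families see \cite[Theorem~1]{CDP}. We include a proof for general
measures, by a stochastic argument in the manner of Lehec \cite{Le14}.

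\begin{Lemma}\label{lem:BL}
Let $\xi$ be $\mu$-contractive. Let $g_x:\C\to\R$ be uniformly Lipschitz and
measurable in $x$, with $\int|g_x(0)|\,d\mu<\infty$. Then
\begin{equation}\label{eq:BL}
\log\E\exp\int g_x(\xi_x)\,d\mu\le\int\log\E e^{g_x(\eta)}\,d\mu .
\end{equation}
The inequality also holds for $g_x(z)=\frac12\big|\log|z|^2\big|$. It holds as
well for $g_x(z)=t(x)\log|a(x)+z|^2$, if $a\in\cL^2(\mu)$ and $t$ takes values in
a compact subset of $(-1,\infty)$.
\end{Lemma}

\begin{proof}
Replace the $\eta_j$ by independent complex Brownian motions. This gives fields
$\xi_x(u)$, $0\le u\le1$. Put
$G_x(u,z)=\log\E\exp g_x(z+\sqrt{1-u}\,\eta)$. The processes
$a_x=\partial_zG_x(u,\xi_x(u))$ are uniformly bounded, and It\^o's formula gives
\[
dG_x(u,\xi_x(u))=2\operatorname{Re}(a_x\,d\xi_x)-|a_x|^2du .
\]
So $N_u=\int G_x(u,\xi_x(u))\,d\mu$ has drift $-\int|a_x|^2d\mu$. By
contractivity, its quadratic variation grows at rate at most $2\int|a_x|^2d\mu$.
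Hence $e^{N_u}$ is a supermartingale, and $\E e^{N_1}\le e^{N_0}$ is
\eqref{eq:BL}.

For the logarithmic functions, replace $|\cdot|^2$ by $|\cdot|^2+\delta$ and let
$\delta\to0$. Use Fatou's lemma on the left and dominated convergence on the
right.
\end{proof}

\subsection{Comparison of free energies}
The second lemma is the standard Gaussian interpolation. Guerra and Toninelli
\cite{GT02} used it to construct thermodynamic limits.

\begin{Lemma}\label{lem:interp}
Let $\xi'$, $\xi''$ be normalized fields with covariances $\Sigma'$, $\Sigma''$.
Let $h:\C\to\R$ be smooth with bounded first and second derivatives, and let
$\psi$ be bounded and real. For $\Phi(\xi)=\int\psi\,h(\xi_x)\,d\mu$ we have
\[
\big|\log\E e^{\Phi(\xi')}-\log\E e^{\Phi(\xi'')}\big|
\le\|\psi\|_\infty^2\|\partial_zh\|_\infty^2\sup_{|u|\le1}
\Big|\iint(\Sigma'-\Sigma'')(x,y)\,u(x)\overline{u(y)}\,d\mu\,d\mu\Big|.
\]
\end{Lemma}

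\begin{proof}
Take the two fields independent. Put $\xi=\sqrt s\,\xi'+\sqrt{1-s}\,\xi''$ and
$u_x=\psi(x)\partial_zh(\xi_x)$. Then
$\frac d{ds}\E e^{\Phi(\xi)}
=2\operatorname{Re}\int\E[e^{\Phi}u_x\dot\xi_x]\,d\mu$.
We have $\E\dot\xi_x\xi_y=0$ and
$\E\dot\xi_x\overline{\xi_y}=\frac12(\Sigma'-\Sigma'')(x,y)$. The latter vanishes
for $y=x$, so Gaussian integration by parts produces no derivative of $u_x$. We
obtain
\[
\frac d{ds}\E e^{\Phi(\xi)}
=\E\Big[e^{\Phi(\xi)}\iint(\Sigma'-\Sigma'')(x,y)\,u_x\overline{u_y}\,
d\mu\,d\mu\Big].
\]
Divide by $\E e^{\Phi(\xi)}$ and integrate over $0<s<1$.
\end{proof}

\section{Asymptotics of the free energy}\label{s:free}

For a function $\Phi$ of $\lambda\in(0,1]$ put
$\|\Phi\|_*=\sup_\lambda\lambda^{-2}|\Phi(\lambda)|$. This norm is complete, and
\eqref{eq:main} asserts convergence in it.

The \emph{flat model} is $X=\C^n$ with the Euclidean metric, $\phi=\pi|z|^2$,
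trivial $E$ and $f=1$. There $\rho=1$, $\|A_p\|\le1$ and
$\xi_z=\xi^0_{\sqrt pz}$. In this model $p$ may be any large real number.

\subsection{Regular functionals}
Fix a smooth radial function $h:\C\to\R$ with bounded first and second
derivatives and with $\E h(\eta)=0$. Fix $\psi\in\cL^\infty(K,\R)$, extended by
zero. For Borel sets $B\subset X$ and bounded Borel sets $\Omega\subset\C^n$ put
\[
\Psi_p(B,\lambda)=\log\E\exp\Big(\lambda p^n\int_B\psi\,h(\xi_x)\,\dV\Big),
\qquad
\Psi^0(\Omega,t)=\log\E\exp\Big(t\int_\Omega h(\xi^0_z)\,dz\Big).
\]
The variable $h(\eta)$ is centered and sub-Gaussian. Apply Jensen's inequality,
and Lemma~\ref{lem:BL} with $\mu=b\,p^n\dV$ for a small constant $b$. For all
real $\lambda$ and $t$ we get
\begin{equation}\label{eq:subG}
0\le\Psi_p(B,\lambda)\le C\lambda^2p^n\Vol(B),\qquad
0\le\Psi^0(\Omega,t)\le Ct^2|\Omega| .
\end{equation}

The next proof reduces the field to independent blocks, as is customary for
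stationary Gaussian processes, see \cite{DV85}.

\begin{Proposition}\label{prop:reg}
The limit $\cP^h(t)=\lim_{R\to\infty}R^{-2n}\Psi^0(Q_R,t)$ exists for all
$t\in\R$. For data admissible on $U$,
\[
\Big\|p^{-n}\Psi_p(K,\lambda)-\int_K\cP^h(\lambda\psi/\rho)\,\dV^L\Big\|_*
\longrightarrow0 .
\]
\end{Proposition}

\begin{proof}
\emph{Step 1: decoupling.} Let $\{B_j\}$ be a finite Borel partition of $K$. Let
$\chi_j\in\cC^\infty_{\rm c}(X,[0,1])$ have disjoint supports and satisfy
$|d\chi_j|\le\ell$. Assume that there is a set of volume at most $\delta$ outside
which $\chi_j=\bb1_{B_j}$ on $K$ for all $j$. We claim that
\begin{equation}\label{eq:dec}
p^{-n}\Big\|\Psi_p(K,\cdot)-\sum_j\Psi_p(B_j,\cdot)\Big\|_*
\le C\big(\delta^{1/2}+\ell p^{-1/2}\big),
\end{equation}
with $C$ independent of the partition.

The sum is the free energy of the field obtained by using independent copies of
$\xi$ on the different $B_j$. By Lemma~\ref{lem:interp} with $\mu=p^n\dV$, the
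left-hand side of \eqref{eq:dec} is at most
\[
C\sup_{|u|\le1}\Big|\langle A_pu,u\rangle
-\sum_j\langle A_p\bb1_{B_j}u,\bb1_{B_j}u\rangle\Big| .
\]
For signs $e_j=\pm1$ put $e=\sum e_j\bb1_{B_j}$ and $\tilde e=\sum e_j\chi_j$. The
last sum is the average of $\langle A_peu,eu\rangle$ over all choices of signs.
We have $\|e-\tilde e\|_{\cL^2(K)}\le2\delta^{1/2}$ and $e^2=1$ on $K$. So
\eqref{eq:A} gives
\begin{align*}
\langle A_peu,eu\rangle
&=\langle A_p\tilde eu,eu\rangle+O(\delta^{1/2})
=\langle A_pu,\tilde eeu\rangle+O(\delta^{1/2}+\ell p^{-1/2})\\
&=\langle A_pu,u\rangle+O(\delta^{1/2}+\ell p^{-1/2}).
\end{align*}
This proves \eqref{eq:dec}.

For a fixed partition, inner regularity provides such $\chi_j$ for every
$\delta>0$, with $\ell$ independent of $p$. The left-hand side of \eqref{eq:dec}
then tends to $0$. We may therefore assume that $K$ is a closed coordinate cube
and that $\psi$ has compact support in its interior.

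\emph{Step 2: small cubes.} Fix a large $R$ and cut $K$ by a grid of mesh
$R/\sqrt p$. Let $\chi_j$ be supported in the interior of the $j$-th cube, and
equal to $1$ outside a boundary layer of relative width $R^{-1/2}$. For large $p$
we have $\delta\le CR^{-1/2}$ and $\ell\le C\sqrt{p/R}$. Average \eqref{eq:dec}
over all translates of the grid. This gives
\begin{equation}\label{eq:grid}
\Big\|p^{-n}\Psi_p(K,\cdot)
-R^{-2n}\int\Psi_p\big(x+Q_R/\sqrt p,\cdot\big)\,dx\Big\|_*\le CR^{-1/4}.
\end{equation}

Let $x$ be a Lebesgue point of $\psi$ at which Proposition~\ref{prop:scaling}
holds. The integrand in \eqref{eq:grid} is the logarithmic Laplace transform of
\[
\int_{Q_R}(\psi\vartheta)(x+v/\sqrt p)\;h(\xi_{x+v/\sqrt p})\,dv .
\]
By \eqref{eq:det}, this centered variable converges in law to
$\frac{\psi(x)}{\rho(x)}\int_{M_xQ_R}h(\xi^0_z)\,dz$. It is uniformly sub-Gaussian
by \eqref{eq:subG}. So its Laplace transform converges locally uniformly on $\C$.
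Hence the second derivative in $\lambda$ of the integrand converges uniformly on
$[0,1]$. The value and the first derivative vanish at $\lambda=0$, so the
integrand converges in $\|\cdot\|_*$. Dominated convergence now yields
\begin{equation}\label{eq:limsup}
\limsup_{p\to\infty}\Big\|p^{-n}\Psi_p(K,\lambda)
-\int_K\frac{\Psi^0(M_xQ_R,\lambda\psi/\rho)}{|M_xQ_R|}\,\dV^L\Big\|_*
\le CR^{-1/4}.
\end{equation}

\emph{Step 3: the limit.} Fix $t\in\R$ and $M\in\mathrm{GL}_n(\C)$. Apply
\eqref{eq:limsup} to the flat model with $\psi=t\bb1_{Q_1}$, in the linear chart
$z=Mv$. It reads
\[
\limsup_{p\to\infty}\Big\|p^{-n}\Psi^0(Q_{\sqrt p},\lambda t)
-\frac{\Psi^0(MQ_R,\lambda t)}{|MQ_R|}\Big\|_*\le C_{M,t}\,R^{-1/4}.
\]
The first term depends neither on $R$ nor on $M$. So it is a Cauchy family as
$p\to\infty$, and $\cP^h$ exists. For every $M$, the second term then tends to
$\cP^h(\lambda t)$ in $\|\cdot\|_*$ as $R\to\infty$.

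Finally let $R\to\infty$ in \eqref{eq:limsup}. By \eqref{eq:subG}, the norm of the
integrand is at most $C\psi^2/\rho^2$, which is $\dV^L$-integrable. Dominated
convergence completes the proof.
\end{proof}

\subsection{The logarithmic singularity; proof of Theorem~\ref{thm:main}}
\label{ss:sing}
It suffices to prove \eqref{eq:main} under the following hypothesis. There are
$\theta\in(0,1)$ and a bounded function $b$ on $K$ such that
\begin{equation}\label{eq:hyp}
\inf b>0,\quad b\le\rho,\quad\psi\ge-\theta b,\quad
\|b^{1/2}A_pb^{1/2}\|\le1\ \text{ for large }p .
\end{equation}
For admissible data, \eqref{eq:A} allows a small constant $b$, and we put
$b_K=b/2$. For continuous data, Proposition~\ref{prop:cont}(b) allows
$b=(1-\delta)\rho$ for any $\delta\in(0,1)$.

Put $\mu=b\,p^n\dV$ and $t=\psi/b$. Let
\[
\Lambda_p(\lambda)=\log\E\exp\Big(\lambda\int_KtW_p\,d\mu\Big).
\]
Fix $\beta_0>1$ with $\beta_0\theta<1$. For $0\le\lambda\le\beta_0$,
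Lemma~\ref{lem:BL} and Jensen's inequality give
\begin{equation}\label{eq:apriori}
0\le\Lambda_p(\lambda)\le\int_K\big(\log\Gamma(1+\lambda t)+\gamma\lambda t\big)\,d\mu
\le C\lambda^2p^n .
\end{equation}

For $0<s<1$ write $\xi=\sqrt{1-s}\,\xi'+\sqrt s\,\xi''$, with independent copies
$\xi'$ and $\xi''$. Define
\begin{align*}
h_s(z)&=\E\log\big|\sqrt{1-s}\,z+\sqrt s\,\eta\big|^2+\gamma,\\
r(\tau,a)&=\log\E\exp\Big(\tau\big(\log|a+\eta|^2-\E\log|a+\eta|^2\big)\Big).
\end{align*}
We have $\partial_a\E\log|a+\eta|^2=(1-e^{-|a|^2})/a$. So $h_s$ satisfies the
hypotheses of Proposition~\ref{prop:reg}. Put
$\Phi=\int_Kt\,h_s(\xi'_x)\,d\mu$ and $\Psi^s_p(\lambda)=\log\E e^{\lambda\Phi}$.
Condition on $\xi'$ and average over $\xi''$. Jensen's inequality gives a lower
bound and Lemma~\ref{lem:BL} an upper bound:
\begin{equation}\label{eq:sandwich}
\Psi^s_p(\lambda)\le\Lambda_p(\lambda)\le\log\E e^{\lambda\Phi+\mathcal R},
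\qquad
\mathcal R=\int_Kr\Big(\lambda t,\sqrt{\tfrac{1-s}s}\,\xi'_x\Big)d\mu .
\end{equation}

The remainder $r$ is bounded. More precisely, for $\tau$ in a compact subset of
$(-1,\infty)$,
\begin{equation}\label{eq:r}
0\le r(\tau,a)\le\tau^2\varpi(a),
\end{equation}
where $\varpi$ is bounded and tends to $0$ as $|a|\to\infty$. Indeed, the variables
$V_a=\log|a+\eta|^2-\log(1+|a|^2)$ satisfy $\sup_a\E e^{\tau V_a}<\infty$ for each
$\tau>-1$. They tend to $0$ in probability as $|a|\to\infty$. The centered
variables $\bar V_a=V_a-\E V_a$ inherit both properties. Now
\[
r(\tau,a)\le\E e^{\tau\bar V_a}-1
\le\tfrac12\tau^2\,\E\big[\bar V_a^2(1+e^{\tau\bar V_a})\big],
\]
and \eqref{eq:r} follows by uniform integrability.

Let $0<\lambda\le1$ and $1<\beta<\beta_0$, and let $\beta'$ be the exponent
conjugate to $\beta$. By H\"older's inequality, the upper bound in
\eqref{eq:sandwich} is at most
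$\Psi_p^s(\beta\lambda)+\log\E e^{\beta'\mathcal R}$. Convexity,
\eqref{eq:sandwich} and \eqref{eq:apriori} give
\[
\Psi^s_p(\beta\lambda)\le\Psi^s_p(\lambda)
+\frac{\beta-1}{\beta_0-1}\,\Psi_p^s(\beta_0\lambda)
\le\Psi^s_p(\lambda)+C(\beta-1)\lambda^2p^n,
\]
with $C$ independent of $s$. The function $\varpi$ may be enlarged so as to be
Lipschitz. Then Lemma~\ref{lem:BL}, \eqref{eq:r} and Jensen's inequality give
\[
\log\E e^{\beta'\mathcal R}\le C\lambda^2p^n
\log\E\exp\Big(C\beta'\varpi\big(\sqrt{(1-s)/s}\;\eta\big)\Big).
\]
For fixed $\beta$, the last logarithm tends to $0$ with $s$. Choose first $\beta$
close to $1$ and then $s$ small. We obtain
\begin{equation}\label{eq:removal}
\lim_{s\to0}\ \limsup_{p\to\infty}\ p^{-n}\|\Lambda_p-\Psi_p^s\|_*=0 .
\end{equation}

Apply this first to the flat model, with $b=1$ and $\psi=t\bb1_{Q_1}$ for a
constant $t>-1$. By Proposition~\ref{prop:reg} and \eqref{eq:removal},
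$p^{-n}\Lambda_p$ converges in $\|\cdot\|_*$. Thus the limit $\cP_n$ of
Theorem~\ref{thm:P} exists. It satisfies (a) by \eqref{eq:apriori}. Moreover,
\[
0\le\cP^{h_s}\le\cP_n,\qquad
\|\cP^{h_s}(\lambda t)-\cP_n(\lambda t)\|_*\to0\quad(s\to0).
\]

In the general case, $\psi/\rho$ is bounded and at least $-\theta$ by
\eqref{eq:hyp}. So $\|\cP_n(\lambda\psi/\rho)\|_*\le C\psi^2/\rho^2$. By dominated
convergence, $\int\cP^{h_s}(\lambda\psi/\rho)\,\dV^L$ tends to
$\int\cP_n(\lambda\psi/\rho)\,\dV^L$ in $\|\cdot\|_*$. Together with
Proposition~\ref{prop:reg} and \eqref{eq:removal}, this proves \eqref{eq:main}.
\qed

\subsection{Proofs of Theorems~\ref{thm:P} and \ref{thm:CLT}}

\begin{proof}[Proof of Theorem~\ref{thm:P}]
Existence and (a) were proved in Section~\ref{ss:sing}.

By \cite[Lemma~3.3]{SZ08}, the covariance of $\log|\xi^0_z|^2$ and
$\log|\xi^0_{z'}|^2$ is $\sum_{k\ge1}k^{-2}e^{-k\pi|z-z'|^2}$. Hence
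\[
R^{-2n}\Var\int_{Q_R}\log|\xi^0_z|^2\,dz\longrightarrow
\sum_{k\ge1}k^{-2-n}=\zeta(n+2).
\]
Convergence in $\|\cdot\|_*$ lets us interchange the limits $R\to\infty$ and
$t\to0$. This gives (b).

For (c), apply Theorem~\ref{thm:main} to $X=K=\mathbb{CP}^n$ and
$L=\mathscr O(1)$, with the Fubini--Study metrics, trivial $E$, $f=1$ and
$\psi=t$. Here $\rho=1$ and $\Vol(X)=1/n!$. Put $d_p=\dim H_p$ and $m_p=p^n/n!$, so
that $d_p/m_p\to1$. The variable $\|\bb S_{1,p}\|^2$ has the Gamma law with
parameter $d_p$, and is independent of the direction of $\bb S_{1,p}$. Thus
\[
p^n\int_XW_p\,\dV=m_p\log\frac{\|\bb S_{1,p}\|^2}{d_p}+V_p,
\]
where $V_p$ is independent of the first term. By Stirling's formula,
\[
\frac1{m_p}\log\E\Big(\frac{\|\bb S_{1,p}\|^2}{d_p}\Big)^{tm_p}
=\frac1{m_p}\log\frac{\Gamma(d_p+tm_p)}{\Gamma(d_p)\,d_p^{\,tm_p}}
\longrightarrow(1+t)\log(1+t)-t .
\]
So $\cP_n(t)-(1+t)\log(1+t)+t$ is the limit of the convex functions
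$m_p^{-1}\log\E e^{tV_p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CLT}]
Let $K=\supp\varphi$. The function $\rho\Lap\varphi=dd^c\varphi/\dV$ is bounded,
and $\rho\ge\varepsilon_0^n$. So $\Lap\varphi$ is bounded, and
$0<\sigma^2_\varphi<\infty$. For small $\epsilon>0$, Theorem~\ref{thm:main} applies
to $\psi=\pm\epsilon\rho\Lap\varphi$. Use \eqref{eq:PL} and
Theorem~\ref{thm:P}(b). For every sequence of nonzero real numbers
$\lambda_p\to0$ we get
\[
\log\E\exp\big(\lambda_pp^nY_p(\varphi)\big)
=\tfrac12\lambda_p^2\,p^n\big(\sigma_\varphi^2+o(1)\big).
\]
The choice $\lambda_p=\tau p^{-n/2}$ shows that the Laplace transform of
$p^{n/2}Y_p(\varphi)$ tends to $e^{\tau^2\sigma_\varphi^2/2}$ for all $\tau\in\R$.
This gives convergence in law and of all moments. The choice $\lambda_p=\tau y_p$
and the G\"artner--Ellis theorem \cite[Theorem~2.3.6]{DZ}, applied to
$Y_p(\varphi)/y_p$ at speed $p^ny_p^2$, give the last assertion.
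\end{proof}

\section{Large deviations of the zero currents}\label{s:LD}

In this section the data are continuous on $U$. We write $m_p=W_p\,\dV^L$ and drop
the index $n$ from $\cP_n$ and $\cI_n$. Let $\mathcal T$ be the set of bounded Borel
functions $t$ with compact support in $U$ and $\inf t>-1$. By
Theorem~\ref{thm:main},
\begin{equation}\label{eq:pressure}
p^{-n}\log\E\exp\Big(p^n\int t\,dm_p\Big)\longrightarrow\int\cP(t)\,\dV^L,
\qquad t\in\mathcal T .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:LDP}}
We do not know whether $\cP$ is differentiable. So the lower bound needs more than
the G\"artner--Ellis theorem, and we use the locality of \eqref{eq:pressure}.

\emph{Step 1: the rate function.} We have
\begin{equation}\label{eq:dual}
J(m)=\sup\Big\{\int t\,dm-\int\cP(t)\,\dV^L:
t\in\mathcal T\cap\cC^0_{\rm c}(U)\Big\}.
\end{equation}
Indeed, by Lusin's theorem for the measure $|m|+\dV$, the supremum does not change
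if $t$ ranges over all of $\mathcal T$. One can then optimize pointwise. The
absolutely continuous part of $m$ contributes $\int\cI(w)\,\dV^L$. The negative
singular part contributes its mass, as $t\downarrow-1$ on it. A nonzero positive
singular part contributes $+\infty$.

By \eqref{eq:dual}, $J$ is convex and lower semicontinuous. Testing with
$|t|\le\frac12$ bounds $|m|(K)$ on each sublevel set of $J$, for every compact $K$.
So these sets are compact.

\emph{Step 2: the upper bound.} For compact sets, the upper bound follows from
\eqref{eq:pressure}, \eqref{eq:dual} and \cite[Theorem~4.5.3(b)]{DZ}. It remains to
prove exponential tightness. Let $\{K_j\}$ be a compact exhaustion of $U$. By
Lemma~\ref{lem:BL} and \eqref{eq:A}, there are $c_j,C_j>0$ such that
\[
\log\E\exp\big(c_jp^n|m_p|(K_j)\big)\le C_jp^n
\]
for $p$ beyond some $p_j$. For the finitely many smaller $p$, the variable
$|m_p|(K_j)$ is almost surely finite. Given $M>0$, we can therefore choose $a_j$
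with $\P(|m_p|(K_j)>a_j)\le2^{-j}e^{-Mp^n}$ for all $p$ under consideration. The set
$\{m:|m|(K_j)\le a_j\text{ for all }j\}$ is compact, as required.

\emph{Step 3: the lower bound at special points.} Let $\mathcal D$ be the set of
points at which $\cP$ is differentiable. It is dense in $(-1,\infty)$ and contains
$0$. Call $m$ \emph{special} if $m=\cP'(t)\,\dV^L$ for some $t\in\mathcal T$ that
takes finitely many values, all in $\mathcal D$.

For such $t$, let $\tilde\P_p$ be the probability whose density with respect to $\P$
is proportional to $\exp(p^n\int t\,dm_p)$. Let $\chi$ be a bounded Borel function
with compact support in $U$. For small $|\tau|$, \eqref{eq:pressure} gives
\[
p^{-n}\log\tilde\E_p\exp\Big(\tau p^n\int\chi\,dm_p\Big)\longrightarrow
\int\big(\cP(t+\tau\chi)-\cP(t)\big)\dV^L=\tau\int\chi\,dm+o(\tau).
\]
By Chebyshev's inequality, $\int\chi\,dm_p\to\int\chi\,dm$ in
$\tilde\P_p$-probability. This applies to $\chi=t$, and to the finitely many
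functions defining a basic neighborhood $O$ of $m$. Undoing the change of measure,
we find
\[
\liminf_{p\to\infty}p^{-n}\log\P(m_p\in O)\ge-\int t\,dm+\int\cP(t)\,\dV^L=-J(m).
\]

\emph{Step 4: approximation.} Let $m=w\,\dV^L-\sigma$ with $J(m)<\infty$, and let
$\epsilon>0$. We show that every neighborhood of $m$ contains a special point with
rate at most $J(m)+\epsilon$. We make four successive replacements, each staying in
the neighborhood.
\begin{itemize}
\item[(1)] Restrict $m$ to a large compact set. This does not increase $J$.
\item[(2)] Replace $\sigma$ by a nearby compactly supported measure $g\,\dV^L$ of
the same mass, with $g\ge0$. This does not increase $J$, because
$\cI(w-g)\le\cI(w)+g$. So we may assume $\sigma=0$.
\item[(3)] Approximate $w$ in $\cL^1$ by a simple function lying between $0$ and
$w$. Again $J$ does not increase.
\item[(4)] Each nonzero value $w_0$ of $w$ lies in an interval
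$[w_-,w_+]=[\cP'(t_0-),\cP'(t_0+)]$, and $\cI$ is affine on this interval. Split
$\{w=w_0\}$ into two finely mixed sets. Put $w_-$ on one and $w_+$ on the other, in
the proportions that give the mean $w_0$. This does not change $J$. Finally replace
$w_\pm$ by $\cP'(t_\pm)$, with $t_\pm\in\mathcal D$ close to $t_0$ on the
corresponding side. Since $\cI$ is continuous, $J$ changes arbitrarily little.
\end{itemize}
Steps 3 and 4 give the lower bound. The map $m\mapsto dd^cm$ is weakly continuous.
So the statement on currents follows from \eqref{eq:PL} and the contraction
principle.
\qed

\subsection{Deviations beyond the volume order; proof of Theorem~\ref{thm:tail}}
Put $\Lambda(\lambda)=\int\cP(\lambda\Lap\varphi)\,\dV^L$ and $K=\supp\varphi$. By
passing to subsequences, we may assume that $y_p$ has a limit $y\in[0,\infty]$.

\emph{Case $y=0$.} The function $\Lambda$ is convex, and
$\Lambda(\lambda)\sim\sigma_\varphi^2\lambda^2/2$ at $0$. Hence
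$I_\varphi(y_p)\sim y_p^2/(2\sigma_\varphi^2)$, and Theorem~\ref{thm:CLT} applies.

\emph{Case $0<y<\infty$.} By Theorem~\ref{thm:LDP}, the variables $Y_p(\varphi)$
satisfy the large deviation principle with the good convex rate function
\[
\tilde I(y)=\inf\Big\{J(m):\int\Lap\varphi\,dm=y\Big\}.
\]
Its Legendre transform at $\lambda$ is $\sup_m(\lambda\int\Lap\varphi\,dm-J(m))$.
This equals $\Lambda(\lambda)$ if $\min(\lambda\Lap\varphi)>-1$. It equals $+\infty$
if $\min(\lambda\Lap\varphi)<-1$, as negative point masses show. By convex duality,
$\tilde I=I_\varphi$ on $[0,\infty)$. This function is continuous and
nondecreasing, and \eqref{eq:tail} follows.

\emph{Case $y=\infty$.} Here $I_\varphi(y_p)\sim\lambda_*y_p$. For each
$\lambda\in(0,\lambda_*)$, Chebyshev's inequality and \eqref{eq:pressure} give
\[
\log\P(Y_p(\varphi)\ge y_p)\le-\lambda y_pp^n+O(p^n).
\]
This is the upper bound.

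For the lower bound we make the section small near a minimum point of
$\Lap\varphi$. Multiplying $f$ by a constant, we may assume $|f|\le1$. Choose a
smooth $\chi\ge0$, supported in $K$, such that $\int\chi\,\dV^L=1$ and
$\alpha=-\int\chi\,\Lap\varphi\,\dV^L$ is as close to $1/\lambda_*$ as we wish. Fix
$\epsilon>0$ and put $\tau_p=(1+\epsilon)y_p/\alpha$. Then $\tau_p\to\infty$ and
$\tau_p=o(p)$. For $0\le\tau\le\tau_p$ define a probability $\P_\tau$ by
\[
\frac{d\P_\tau}{d\P}=\frac1{Z(\tau)}
\exp\Big(-\int(e^{\tau\chi}-1)|\bb S_{f,p}|^2\dV\Big)\le\frac1{Z(\tau)} .
\]
Under $\P_\tau$ the section is again centered Gaussian. Its variance at $x$ is
\[
V_\tau(x)=\sup_{0\ne s\in H_p}
\frac{|T_{f,p}s(x)|^2}{\|s\|^2+\int(e^{\tau\chi}-1)|T_{f,p}s|^2\dV}.
\]
Since $\|T_{f,p}\|\le1$, the denominator is at least
$\int e^{\tau\chi}|T_{f,p}s|^2\dV$. By Proposition~\ref{prop:cont}(c), uniformly in
$\tau$,
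\begin{equation}\label{eq:Vtau}
e^{\tau\chi}V_\tau\le(1+o(1))\,p^n\rho\quad\text{on }K .
\end{equation}
Differentiating $\log Z$ and integrating in $\tau$, we obtain
\begin{equation}\label{eq:Z}
-\log Z(\tau_p)=\int_0^{\tau_p}\!\!\int\chi\,e^{\tau\chi}V_\tau\,\dV\,d\tau
\le(1+o(1))\,\tau_pp^n .
\end{equation}

The mean of $W_p$ under $\P_{\tau_p}$ is $u_p=\log(V_{\tau_p}/V_0)$. By
\eqref{eq:Vtau} and Proposition~\ref{prop:cont}(a),
\[
-u_p\ge\tau_p\chi-C\quad\text{on }K .
\]
On the other hand, fix $\theta\in(0,1)$. Jensen's inequality, the bound on
$d\P_{\tau_p}/d\P$, and \eqref{eq:pressure} with $t=-\theta\bb1_K$ give
\[
-\theta p^n\int_Ku_p\,\dV^L
\le\log\E_{\tau_p}\exp\big(-\theta p^nm_p(K)\big)\le-\log Z(\tau_p)+O(p^n).
\]
Use \eqref{eq:Z} and let $\theta\to1$. We get
$\limsup_p\int_K(-u_p/\tau_p)\,\dV^L\le1=\int\chi\,\dV^L$. Together with the
pointwise lower bound, this shows that $-u_p/\tau_p\to\chi$ in $\cL^1(K)$.

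Under $\P_{\tau_p}$, the variable $W_p(x)-u_p(x)$ has the law of
$\log|\eta|^2+\gamma$ for every $x\in K$. So \eqref{eq:PL} shows that
$Y_p(\varphi)/\tau_p\to\alpha$ in $\P_{\tau_p}$-probability. Hence
$\P_{\tau_p}(Y_p(\varphi)\ge y_p)\to1$, and
\[
\log\P(Y_p(\varphi)\ge y_p)\ge\log Z(\tau_p)-o(1)
\ge-(1+o(1))\frac{1+\epsilon}\alpha\,y_pp^n .
\]
Letting $\epsilon\to0$ and $\alpha\to1/\lambda_*$ completes the proof.
\qed

\begin{Remark}[A phase transition]\label{rem:cond}
Let $n\ge2$. Suppose that $\Lap\varphi$ attains its minimum at finitely many points
and grows at least quadratically near each of them. Then $I_\varphi$ is exactly
affine, with slope $\lambda_*$, on a half-line $[y_*,\infty)$.

Indeed, convexity and Theorem~\ref{thm:P}(a) give
\[
|\cP'(t\pm)|\le\frac2{1+t}\log\frac2{1+t},\qquad-1<t<0 .
\]
The function $|z|^{-2}\log|z|^{-1}$ is integrable near $0\in\C^n$ when $n\ge2$. So
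the slopes of $\Lambda$ on $[0,\lambda_*)$ have a finite supremum $y_*$. For
$y\ge y_*$ we get $I_\varphi(y)=\lambda_*y-\Lambda(\lambda_*-)$. In \eqref{eq:J},
this linear cost is that of point masses $\sigma$ placed at the minima of
$\Lap\varphi$.
\end{Remark}

\end{document}
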